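# Convergence of the Elliptical Slice within Gibbs Sampler for Sign-Restricted SVARs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arias, Rubio-Ramírez, Rudolf, and Shin prove that their sampler for sign-restricted structural vector autoregressions (SVARs) leaves the posterior invariant. We determine whether it converges, and how fast. For arbitrary restrictions, we identify its limit from every starting value. The limit is the posterior for broad classes of restrictions, but not in a bivariate supply and demand model. For semialgebraic restrictions the rate is at least polynomial, and in both of the original applications it is not geometric. We bound the exponent on both sides. When identified sets are never empty, it typically grows linearly with the sample size. We also prove a central limit theorem. For impact restrictions and bounded functions, it holds whenever the number of observations exceeds the number of variables by three.

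## 1 Introduction

Bayesian inference in sign-restricted SVARs has long relied on accept-reject sampling (Uhlig, 2005; Rubio-Ramírez, Waggoner, and Zha, 2010), which is slow when the restrictions are many or tight. Arias, Rubio-Ramírez, Rudolf, and Shin (2025), henceforth ARRS, replace it with a three-block Markov chain updated by elliptical slice sampling (Murray, Adams, and MacKay, 2010). Their theoretical result, Lemma 1 of that paper, is that a chain started from the posterior stays there. It does not say that a chain started elsewhere converges. Nor does it give the central limit theorem on which effective sample sizes rest.

One would like to show that the sampler converges to the posterior, geometrically fast, for every set of restrictions. In this paper, we show that both halves of this statement are false, and we prove what holds in their place. We give a necessary and sufficient condition for convergence and verify it for the usual linear restrictions. We then prove polynomial rates and a central limit theorem. Finally, we prove lower bounds showing that the form of these rates cannot be improved.

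To our knowledge, no convergence result for this sampler is available. Natarovskii, Rudolf, and Sprungk (2021) prove geometric ergodicity of a single elliptical slice sampler, under a tail condition and for likelihoods bounded away from zero on compact sets. Hasenpflug, Telezhnikov, and Rudolf (2025) prove reversibility and positivity. Kwon, Jones, and Qin (2026) compare scans when the block updates contract uniformly, and Gao, Roberts, and Wang (2026) give subgeometric comparisons for two blocks. Lanne, Luoto, and Rybarczyk (2026) report very persistent autocorrelation in numerical runs of the ARRS sampler.

Several of our tools are borrowed. Connectedness conditions for Gibbs samplers are classical (Hobert, Robert, and Goutis, 1997). We use weak Poincaré inequalities as in Andrieu, Lee, Power, and Wang (2022), which Power, Rudolf, Sprungk, and Wang (2024) apply to slice samplers. We prove them by the path method (Diaconis and Stroock, 1991), with steps proportional to the distance from the boundary as in Narayanan, Rajaraman, and Srivastava (2022).

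Section 2 sets out the model and the sampler. Section 3 gives an example in which the sampler does not converge. Section 4 states the results, Section 5 applies them, and Section 6 concludes. The Appendix contains the proofs.

## 2 The Model and the Sampler

The model is $y_t'=x_t'B+\varepsilon_t'L_0'$, with $n$ variables, $T$ observations, and standard normal shocks. The $m\ge np+1$ regressors are $p$ lags followed by deterministic terms that include a constant. If $B_1,\dots,B_p$ are the lag blocks of $B$, the impulse responses are $L_h=\sum_{k=1}^{\min(h,p)}B_k'L_{h-k}$. Write $\Sigma=L_0L_0'$ and $L_0=HQ$, where $H$ is the lower Cholesky factor of $\Sigma$ and $Q$ is orthogonal. The structural parameters are $A=(A_0,A_+)$, with $A_0=(L_0')^{-1}$ and $A_+=BA_0$.

The unrestricted posterior is normal-inverse-Wishart with parameters $(\nu,\Phi,\Psi,\Omega)$, times the uniform law of $Q$. Here $\nu\ge T+n$ is an integer. We put
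$$\nu_*=\nu-n+1\ge T+1 .$$

The state of the sampler is $z=(B,W,X)$, which ARRS write as $(\mathbf Z_{\mathbf B},\mathbf Z_{\mathbf \Sigma},\mathbf Z_{\mathbf Q})$. The $n\times\nu$ matrix $W$ has rank $n$ and gives $\Sigma=(WW')^{-1}$. The invertible $n\times n$ matrix $X$ gives $Q$ through $X=QR$, with $R$ upper triangular with positive diagonal. Under the unrestricted posterior $\mu$, the columns of $W$ are independent $N(0,\Phi^{-1})$, $B\mid W\sim N(\Psi,\Sigma\otimes\Omega)$, and $X$ is an independent standard normal matrix.

The restrictions define a nonempty open set $\mathcal A$ of structural parameters with $A_0$ invertible. Let $\mathcal P$ be the corresponding set of admissible states. The target is $\Pi=\mu(\cdot\mid\mathcal P)$. Let $v(B,\Sigma)$ be the uniform probability of the identified set, that is, of the admissible $Q$. We call the restrictions:

- *semialgebraic* if $\mathcal A$ is a semialgebraic cone, which covers sign, ranking, and elasticity restrictions at any finite horizons;
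- *linear* if they are finitely many strict homogeneous linear inequalities in the entries of $L_0,\dots,L_p$;
- *impact restrictions* if they are linear and involve only $L_0$.

Algorithm 2 of ARRS updates $X$, $W$, and $B$ in turn, each by one elliptical slice step. Each ellipse is built from the Gaussian law just given for that block. The likelihood is the indicator of $\mathcal P$, multiplied in the $W$ step by the conditional density of $B$. We write $K$ for the kernel of one sweep and $(Z^t)$ for the chain.

## 3 The Problem with Stationarity

Take $n=2$ and $p\ge1$. Suppose that, after one period, a demand shock raises both variables, while a supply shock raises the first and lowers the second:
$$L_1=\begin{pmatrix}+&+\\+&-\end{pmatrix}.$$
Then $\det L_1<0$. Since $L_1=B_1'HQ$ and $\det H>0$, the determinant of $Q$ has the sign opposite to that of $B_1$. The $X$ step holds $B$ fixed, so it cannot change $\det Q$. The other two steps hold $Q$ fixed. Hence $\det Q$ never changes.

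Yet both signs have positive posterior probability, because any invertible $L_0$ can be combined with any $L_1$ by setting $B_1'=L_1L_0^{-1}$. The sampler therefore converges to the posterior from no starting value, although the posterior is stationary.

## 4 Convergence

### 4.1 The Limit

Call two points of $\mathcal P$ *neighbors* if they differ in at most one block. The *class* $[z]$ is the set of points that can be reached from $z$ through finitely many neighbors.

**Theorem 1.** *For arbitrary restrictions, the classes are open, the chain is Harris recurrent on each class, and for every $z\in\mathcal P$,*
$$\|K^t(z,\cdot)-\Pi(\cdot\mid[z])\|_{tv}\to0 .$$
*Thus the sampler converges to $\Pi$ from every starting value if there is one class, and from none otherwise.*

**Theorem 2.** *There is one class under impact restrictions, and under linear restrictions that leave some shock unrestricted.*

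*Proof.* See Appendix II.

Section 3 shows that the unrestricted shock cannot be dispensed with.

### 4.2 The Rate

We measure convergence by the mixing coefficient
$$\alpha(t)=\sup_{D,D'}\bigl|\Pr(Z^0\in D,\,Z^t\in D')-\Pi(D)\Pi(D')\bigr|,\qquad Z^0\sim\Pi .$$
From any initial law bounded by $M\Pi$, the total variation distance after $t$ sweeps is at most $M\alpha(t)$. The symbols $\lesssim$ and $\gtrsim$ hide a constant and a power of $\log t$.

**Theorem 3.** *Suppose that there is one class.*

*(a) For semialgebraic restrictions, $\alpha(t)\lesssim t^{-a}$ for some $a>0$.*

*(b) For linear restrictions, one can take*
$$a=\min\{1+b,\ \nu_*/c\},$$
*where $b>0$ and $c<\infty$ depend only on $(n,m,p)$ and the restrictions. If the identified set is never empty, one can take $a=\nu_*/c'$, with $c'$ a constant of the same kind.*

*(c) For impact restrictions, one can take $c=n+3$. If they involve $k$ shocks and at most $n-k$ variables, one can take $a=\nu_*/(n+3)$.*

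*Proof.* See Appendix III.

**Corollary 1.** *Suppose that $a>1$ in Theorem 3. Let $g$ be bounded, or have a finite posterior moment of order greater than $2a/(a-1)$. From every starting value,*
$$t^{-1/2}\sum_{i=1}^t\bigl(g(Z^i)-\Pi(g)\bigr)\Rightarrow N(0,\sigma_g^2),\qquad \sigma_g^2<\infty .$$
*One has $a>1$ for linear restrictions with one class when $T\ge c$, and for all impact restrictions when $T\ge n+3$.*

*Proof.* For a Harris ergodic chain, the conclusion holds from every initial law if $g$ is bounded and $\sum\alpha(t)<\infty$. It also holds if $\Pi(|g|^{2+\delta})<\infty$ and $\sum\alpha(t)^{\delta/(2+\delta)}<\infty$ (Ibragimov, 1962; Jones, 2004). Apply Theorems 1–3. ∎

### 4.3 Sharpness

**Theorem 4.** *The following lower bounds hold for all $(\nu,\Phi,\Psi,\Omega)$.*

*(a) Consider linear restrictions, each involving one shock at one horizon. Suppose that some shock is unrestricted and some shock has three linearly independent restrictions on impact. Then*
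$$\alpha(t)\gtrsim t^{-(\nu+m+2)} .$$
*For impact restrictions, $\nu+m+2$ can be replaced by $\nu+2$.*

*(b) There are impact restrictions with $n=3$ for which $\alpha(t)\gtrsim t^{-11}$.*

*(c) For $n=4r+4$ with $r\ge1$, there are sign restrictions on the impact responses of three variables to $n-3$ shocks for which $\alpha(t)\gtrsim t^{-(\nu+C)/r}$. Here $C$ depends only on $n$.*

*Proof.* See Appendix IV.

Geometric ergodicity implies that $\alpha(t)$ decays geometrically (Nummelin and Tuominen, 1982), so none of these chains is geometrically ergodic. Part (a) also shows that the exponent grows at most linearly in the sample size. Part (b) shows that the bounded term $1+b$ in Theorem 3 cannot be removed in general. Part (c) shows that the worst-case exponent in the last claim of Theorem 3 is of exact order $\nu/n$ for large $\nu$.

The mechanism behind (a) is as follows. When $\Sigma$ is nearly singular, the identified set is thin in one direction. An ellipse has a single angle for all directions, so one thin direction slows down all the others. The posterior probability of such states is only polynomially small.

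## 5 Applications

**The oil market.** The first model in ARRS has four variables and 24 lags. Their Table 1 imposes linear restrictions on three shocks up to horizon 12, including three impact signs for the supply shock. By Theorems 1 and 2, the sampler converges from every starting value. By Theorems 3(b) and 4(a), the rate is polynomial and not geometric. The central limit theorem holds for large $T$, but our threshold is not explicit here.

**The U.S. economy.** The second model has $n=35$, $T=169$, and impact restrictions on eight or ten shocks. Again the sampler converges from every starting value, but not geometrically. Since $T\ge n+3$, the central limit theorem holds for all bounded functions, including the indicators behind posterior probability bands. The eight-shock restrictions involve 27 variables, so Theorem 3(c) gives $a>4$ in that case.

## 6 Conclusion

Stationarity does not imply that the ARRS sampler converges, but convergence holds for the usual restrictions, at a polynomial rate that supports a central limit theorem. We have determined the order of the exponent in the senses described in Section 4.3, but not its exact value. We do not control the constants in front of the rates, so our results do not rank samplers at a given run length. We have treated only the conjugate prior.

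# Appendix

## I One Elliptical Slice Update

After an affine change of variables, each update targets $\lambda(x)N(0,I)(dx)$ with $\lambda\ge0$ lower semicontinuous. It draws $\xi\sim N(0,I)$ and a level $u$ uniform on $(0,\lambda(x))$, and sets
$$x_\theta=x\cos\theta+\xi\sin\theta,\qquad S=\{\theta:\lambda(x_\theta)>u\}.$$
It then proposes uniform angles from a bracket, cutting the bracket at each rejected angle, until one falls in $S$. The Dirichlet form of the update is $\frac12E(f(x_{\rm new})-f(x))^2$, with $x$ drawn from the target.

**Lemma 1.** *(i) Given $(\xi,u)$, the accepted angle in $(-\pi,\pi]$ has a density between $1_S/(2\pi)$ and $2\cdot1_S/|\theta|$.*

*(ii) The update is self-adjoint and positive semidefinite.*

*(iii) For $0<r<1$, its Dirichlet form is at least*
$$\frac1{8r}\int_{-r}^rE\bigl[(f(x_\theta)-f(x))^2\,1\{\text{the arc from }0\text{ to }\theta\text{ lies in }S\}\bigr]d\theta .$$

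For positive $\lambda$, part (ii) is due to Hasenpflug, Telezhnikov, and Rudolf (2025). We include a proof because our likelihoods vanish.

*Proof.* Generate the proposals from independent uniform points $U_1,U_2,\dots$ on the circle, skipping those outside the bracket. From a starting angle $\varphi\in S$, the point $U_i$ is proposed exactly when it lies in the same component as $\varphi$ of the circle minus $\{U_1,\dots,U_{i-1}\}$. The procedure stops because $S$ is open.

The lower bound in (i) comes from $U_1$. For $\varphi=0$, a point $U_i=\theta$ is proposed only if one of the two arcs from $0$ to $\theta$ contains no earlier point. Summed over $i$, this probability is at most $4\pi/|\theta|$. This gives the upper bound.

All starting angles in one component $J$ have seen the same proposals. The transition density on $S$ is therefore
$$\frac1{2\pi}\sum_iE\sum_J1_J(\varphi)1_J(\tilde\varphi),$$
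where $J$ runs over the components at stage $i$ none of whose earlier proposals fell in $S$. So the operator $T_S$ on $L^2(S)$ is symmetric and positive semidefinite.

Rejected angles never separate two points in the same component of $S$. Thus $T_S=E_ST_S=E_ST_SE_S\le E_S$, where $E_S$ averages over the components of $S$. Integrating over pairs in the same component at distance at most $r$, we get
$$\iint(g(\varphi)-g(\tilde\varphi))^2\le8r\|g-E_Sg\|^2\le8r\langle g,(I-T_S)g\rangle .$$
Rotating $(x,\xi)$ by an angle $\varphi$ preserves the product Gaussian law. Averaging over $\varphi$ turns these statements about $T_S$ into (ii) and (iii). ∎

## II Proofs of Theorems 1 and 2

**Theorem 1.** A product of three small balls around $z$ lies in $[z]$, so classes are open. The chain cannot leave its class, and $\Pi(\cdot\mid[z])$ is invariant by Lemma 1(ii).

By Lemma 1(i), each update has a Lebesgue density on its block, so $K(z,\cdot)\ll\Pi$ for every $z$. The density of an update at $y$ is at least
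$$\min\Bigl\{1,\frac{\lambda(y)}{\lambda(x)}\Bigr\}\frac1{2\pi}\int_{\pi/4}^{3\pi/4}N(y;\,x\cos\theta,\,\sin^2\theta\,I)\,d\theta ,$$
which is positive and continuous in the pair of admissible states. Near a pair $(z,\tilde z)$ of neighbors, including $\tilde z=z$, the intermediate states of a sweep are near $z$ or $\tilde z$. So the density of $K$ is bounded away from zero there. By composition:

$(*)$ For $\tilde z\in[z]$ and each large $t$, the density of $K^t$ is bounded away from zero near $(z,\tilde z)$.

The chain is thus irreducible and aperiodic on $[z]$. Such a chain, if all its transition laws are absolutely continuous with respect to its invariant law, is Harris recurrent and converges in total variation from every point (Tierney, 1994, Theorem 1 and Corollary 1). ∎

**Theorem 2.** The class of $z$ depends only on $(B,\Sigma,Q)$, because $W$ and $X$ can each be changed in one move. The classes are open in these parameters, since $W$ and $X$ can be chosen continuously. We use as coordinates the array $\mathbf L$ formed by $L_0,\dots,L_p$ and the deterministic coefficients. Linear restrictions say that $\mathbf L$ lies in an open convex cone $\mathcal C$. We also have $\det L_0\ne0$.

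Suppose that shock $n$ is unrestricted. The admissible responses to the other shocks form an open convex set. Remove the algebraic subset of codimension two on which their impact matrix has rank below $n-1$. What remains is connected. Over each remaining point, the values of the other coordinates with $\det L_0>0$ form a nonempty convex set. So the admissible points with $\det L_0>0$ form a connected set, and so do those with $\det L_0<0$. Changing the sign of the last column of $Q$ links the two.

Under impact restrictions, $B$ is free, so the class depends only on $\Sigma$. It suffices to show that the feasible $\Sigma$ form a connected set. For a polar decomposition $M=(MM')^{1/2}U$, put
$$M^{+\kappa}=M+\kappa U .$$
This matrix is at operator distance $\kappa$ from $M$, and its product with its transpose is $((MM')^{1/2}+\kappa I)^2$. Join two admissible impact matrices by a segment $M_s$, $0\le s\le1$. For small $\kappa>0$, the matrices $M_s^{+\kappa s(1-s)}$ are invertible and admissible, and their $\Sigma$ is continuous in $s$. ∎

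## III Proof of Theorem 3

From now on $\epsilon$ is small and $\Lambda=\log(1/\epsilon)$. The symbol $\lesssim$ hides a constant and a power of $\Lambda$. We write $u\ll u'$ if $u\le\Lambda^{-C}u'$ with $C$ as large as the argument requires. Exponents written $O(1)$ do not depend on $(\nu,\Phi,\Psi,\Omega)$. The Frobenius norm is $|\cdot|$ and the operator norm is $\|\cdot\|$.

### III.1 Dirichlet Forms

Let $\mathcal E$ be the sum of the Dirichlet forms of the three updates under $\Pi$.

**Lemma 2.** *Suppose that, up to powers of $\log s$, $\operatorname{Var}_\Pi f\lesssim s\,\mathcal E(f)+s^{-a}$ for all large $s$ and all $|f|\le1$. Then $\alpha(t)\lesssim t^{-a}$.*

*Proof.* Let $f_0=f,f_1,f_2,f_3=Kf$ be the results of applying the three operators, and let $D_i=\|f_{i-1}\|_2^2-\|f_i\|_2^2$. A positive contraction $P$ satisfies $(I-P)^2\le I-P\le I-P^2$. Hence $\|f_i-f_{i-1}\|_2^2\le\mathcal E_i(f_{i-1})\le D_i$. The triangle inequality gives $\mathcal E_i(f)^{1/2}\le\sum_{j\le i}D_j^{1/2}$, and so
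$$\mathcal E(f)\le6(\|f\|_2^2-\|Kf\|_2^2).$$
For centered $f$, the numbers $e_t=\|K^tf\|_2^2$ therefore satisfy $e_t\lesssim s(e_t-e_{t+1})+s^{-a}$. Iterating with $s=t/(\log t)^C$ gives $e_t\lesssim t^{-a}$. The same holds for the adjoint $K^*$, which reverses the order of the updates. Finally, $|\langle f,K^{2t}g\rangle|\le\|K^{*t}f\|_2\|K^tg\|_2$, and $\alpha$ is nonincreasing. ∎

### III.2 Moves

Write $W=A_0V$, so that $V$ has orthonormal rows. Under $\mu$ and under $\Pi$, the variables $A$, $V$, and $R$ are independent, and $V$ is uniform. Under $\mu$, the density of $A$ is
$$\omega(A)\propto|\det A_0|^{\nu-n}e^{-q(A)/2},$$
where $q(A)=\operatorname{tr}A_0'\Phi A_0+|\Omega^{-1/2}(A_+-\Psi A_0)|^2$ is a positive definite quadratic form. Up to a constant, $(\det A_0)^2$ is a product of independent $\chi^2$ variables with $\nu_*,\dots,\nu$ degrees of freedom. Hence
$$\mu(|\det A_0|<\epsilon)\lesssim\epsilon^{\nu_*}.\tag{A.1}$$

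Call $z$ *moderate* if $|A|\lesssim1$, $|X|\lesssim1$, and $|\det A_0|\gtrsim\epsilon$. Then $|H|,|B|\lesssim1/\epsilon$. The density of $\mu$, and each of its factors, changes by a bounded factor on a ball of radius $\rho\ll\epsilon$ around $z$.

Let $Z$ and $\tilde Z$ be moderate random states on a finite measure space, each with distribution at most $M\Pi$. We say that the move from $Z$ to $\tilde Z$ has *cost* $\kappa$ if $\int(f(Z)-f(\tilde Z))^2\lesssim\kappa\,\mathcal E(f)$. By the Cauchy–Schwarz inequality, $N$ successive moves of cost $\kappa$ have cost $N^2\kappa$.

**Lemma 3.** *(i) (Jump.) If $Z$ and $\tilde Z$ differ only in $X$, and $v(B,\Sigma)\ge x$, the cost is $M/x$.*

*(ii) (Local move.) If $|Z-\tilde Z|\le\rho$ for a number $\rho\ll\min\{\epsilon,\operatorname{dist}(Z,\mathcal P^c)\}$, the cost is $M\epsilon^{-m}$. If neither $f$ nor the restrictions involve $B$, the cost is $M$, and only the $(W,X)$ components need be close.*

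*(iii) (Core.) If there is one class and $\mathcal K\subset\mathcal P$ is compact, then $\iint_{\mathcal K^2}(f(z)-f(\tilde z))^2\,d\Pi\,d\Pi\le C\mathcal E(f)$.*

*Proof.* (i) Use Lemma 1(i) with $|\theta-\pi/2|\ll1$. From a moderate state, the $X$ update dominates, up to $\lesssim$, the standard Gaussian law restricted to admissible $Y$ with $|Y|\le\Lambda$. This set has Gaussian measure at least $v/2$, because admissibility is invariant under scaling $Y$. Compare $f(Z)$ and $f(\tilde Z)$ with $f(B,W,Y)$, and average over $Y$.

(ii) Consider one block. Its Gaussian factor has smallest variance $\gtrsim1$, and the current value is within $\lesssim1/\epsilon$ of its mean. The determinant of its covariance is constant for $X$ and $W$, and $\lesssim\epsilon^{-2m}$ for $B$.

Take $\theta\in[r,2r]$, where $r$ is $\rho$ times a large power of $\Lambda$. The proposal density on the ball of radius $2\rho$ is then $\gtrsim$ the uniform density, times $\epsilon^m$ in the case of $B$. The identity
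$$x_\varphi=\frac{x\sin(\theta-\varphi)+x_\theta\sin\varphi}{\sin\theta}$$
shows that the arc to a point of this ball stays within $3\rho$ of the current value. With probability bounded below, the level is low enough for the whole arc to lie in the slice.

Lemma 1(iii) thus bounds the $\Pi$-integral of $(f(z+h)-f(z))^2$ by $\lesssim\epsilon^{-m}\mathcal E(f)$. Here $z$ ranges over moderate states with $\operatorname{dist}(z,\mathcal P^c)\gg\rho$, and $h$ is averaged over the $2\rho$-ball of one block. Changing the blocks one at a time extends the bound to $h$ uniform on the product of the three balls. Finally, compare $f(Z)$ and $f(\tilde Z)$ with $f(Z+h)$, for $h$ uniform on the product of the $\rho$-balls. If $B$ is not involved, omit its block.

(iii) Cover $\mathcal K^2$ by finitely many of the neighborhoods in $(*)$, and use $E(f(Z^t)-f(Z^0))^2\le6t^2\mathcal E(f)$. ∎

We will discard part of $\Pi$ and move the rest, at cost $\kappa$, to a distribution that is supported on a fixed compact set and is at most of order $\kappa\Pi$. Comparing $f$ with its mean on that set, Lemma 3(iii) gives
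$$\operatorname{Var}_\Pi f\lesssim\kappa\,\mathcal E(f)+\text{discarded mass},\qquad|f|\le1.\tag{A.2}$$

### III.3 Parts (a) and (b)

We use the following facts about semialgebraic sets (Bochnak, Coste, and Roy, 1998).

- They are closed under first-order definitions, and have finitely many components, each path connected.
- A continuous semialgebraic map is a trivial fibration over each piece of a finite semialgebraic partition of its range (Hardt's theorem). In particular, lying in the same component of a member of a semialgebraic family is a semialgebraic relation.
- A positive semialgebraic function of $\eta>0$ is at least a power of $\eta$ near zero.
- A continuous semialgebraic $g\ge0$ on a compact semialgebraic set satisfies $g\ge C^{-1}\operatorname{dist}(\cdot,\{g=0\})^N$ for some $C$ and $N$ (Łojasiewicz's inequality).

The boundary of an open semialgebraic set lies in an algebraic hypersurface. So its $\eta$-neighborhood has volume $\lesssim\eta$ in a ball of radius $\Lambda$ (Wongkew, 1993).

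**Step 1: resetting $R$.** Keep the states with $|A|,|X|\le\Lambda$, $|\det A_0|\ge\epsilon$, and $v\ge x$. The marginal law of $(B,\Sigma)$ under $\Pi$ has density proportional to $v$ with respect to its law under $\mu$. By (A.1), the discarded mass is
$$\lesssim\epsilon^{\nu_*}+x\,\mu(0<v<x).$$
With one jump, of cost $1/x$, replace $R$ by an independent draw conditioned to lie in a fixed compact set of invertible matrices. From now on we hold $V$ and $R$ fixed and move $A$. Near moderate states, the maps between $(A,V,R)$ and $z$ then have derivatives at most $\epsilon^{-O(1)}$.

**Step 2: leaving the boundary.** Suppose that the restrictions are linear. Call the distance from $\mathbf L$ to the complement of $\mathcal C$ the *margin*. The maps between $A$ and $\mathbf L$ are polynomial in the entries and in $A_0^{-1}$ or $L_0^{-1}$, and their Jacobians are powers of $\det A_0$. Near moderate states, these maps, their derivatives, the density of $\mathbf L$, and the gradient of its logarithm are all $\lesssim\epsilon^{-O(1)}$.

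Discard the states with margin below $d_0=\epsilon^{\nu+O(1)}$. They have mass $\lesssim\epsilon^\nu$. Fix $\mathbf L^*\in\mathcal C$ with margin one, and follow $\mathbf L+\tau\mathbf L^*$ for $0\le\tau\le\tau_0=\epsilon^{O(1)}$. The margin is at least $d_0+\tau$, and the density changes by a bounded factor. Steps of length $\epsilon^{O(1)}(d_0+\tau)$ are local moves, and $\lesssim\epsilon^{-O(1)}$ of them suffice. The cost is $\epsilon^{-O(1)}$. At the end, the distribution is $\lesssim\Pi$ and $\operatorname{dist}(A,\mathcal A^c)\ge\epsilon^{O(1)}$.

**Step 3: reaching the core.** This step needs only semialgebraic restrictions and the conclusion of Step 2. Let $\mathcal S$ be the intersection of $\mathcal A$ with the unit sphere, and let $\phi(A)=|\det A_0|$. Choose $\eta_0$ such that $\phi$ is a trivial fibration of $\mathcal S$ over $(0,\eta_0]$. Let $\mathcal F$ contain one point from each component of $\mathcal S\cap\{\phi\ge\eta_0\}$. Every $A\in\mathcal S$ is then joined to $\mathcal F$ by a path in $\mathcal S$ on which $\phi\ge\min\{\phi(A),\eta_0\}$.

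Let $\delta(\eta)$ be the supremum of the $\delta\le1$ with the following property. Every $A\in\mathcal S$ with $\operatorname{dist}(A,\mathcal A^c)\ge\eta$ is joined to $\mathcal F$ within
$$\mathcal S\cap\{\phi\ge\tfrac12\min(\phi(A),\eta_0)\}\cap\{\operatorname{dist}(\cdot,\mathcal A^c)\ge\delta\}.$$
A path for $A$ also serves nearby points, so $\delta(\eta)>0$ by compactness. The function $\delta$ is semialgebraic, so $\delta(\eta)\ge\eta^{O(1)}$ for small $\eta$.

Move each $A$ radially to the sphere and then along such a path. The whole route stays at distance $\epsilon^{O(1)}$ from $\mathcal A^c$. Along it, $\phi\gtrsim\phi(A)$, and $q$ is at most $q(A)$ plus a constant. Therefore $\omega\gtrsim\omega(A)$.

Divide the region $|A|\lesssim1$ into $\epsilon^{-O(1)}$ cubes of side $\epsilon^{O(1)}$, small enough for moves between adjacent cubes to be local. For each occupied cube, choose one route and a chain of distinct adjacent cubes along it. Translate the mass of the cube along its chain. There are $\epsilon^{-O(1)}$ moves, and at each stage the distribution is at most $\epsilon^{-O(1)}\Pi$. All the mass ends near $\mathcal F$, at cost $\epsilon^{-O(1)}$.

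**Step 4: small identified sets.** Put $g(A)=\max_{O}\operatorname{dist}((A_0O,A_+O),\mathcal A^c)$, with $O$ ranging over orthogonal matrices. This function is continuous, semialgebraic, and homogeneous of degree one. It is positive exactly when $A_0$ is invertible and $v>0$. All $O$ within a constant multiple of $g(A)/|A|$ of the maximizer are admissible. With Łojasiewicz's inequality on the sphere, this gives
$$v\ge C^{-1}\bigl(g(A)/|A|\bigr)^{n^2}\ge C'^{-1}\bigl(\operatorname{dist}(A,\{g=0\})/|A|\bigr)^{1/b}$$
for some $b>0$ that does not depend on the posterior parameters. Since $\omega$ is bounded, the volume bound yields $\mu(0<v<x,\ |A|\le\Lambda)\lesssim x^b$. If $v>0$ everywhere, then $\{g=0\}=\{\det A_0=0\}$, and (A.1) improves this to $x^{b\nu_*}$.

For linear restrictions, Steps 1–4 and (A.2) give
$$\operatorname{Var}_\Pi f\lesssim(x^{-1}+\epsilon^{-c})\,\mathcal E(f)+x^{1+b}+\epsilon^{\nu_*},\tag{A.3}$$
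with $c=O(1)$, and with $b\nu_*$ in place of $b$ if $v>0$ everywhere. Taking $x=\epsilon^c=1/s$ in Lemma 2 proves (b).

For (a), replace Step 2 by discarding the states with $\operatorname{dist}(A,\mathcal A^c)<\epsilon^{1/n}$, which have mass $\lesssim\epsilon^{1/n}$. The remaining states have $v\ge\epsilon^{O(1)}$. Steps 1 and 3 then have cost $\epsilon^{-O(1)}$, and Lemma 2 applies. ∎

### III.4 Part (c)

Under impact restrictions, the $B$ step accepts its first proposal. Its eigenvalues on Hermite polynomials of degree $j\ge1$ are $(2\pi)^{-1}\int\cos^j\theta\,d\theta\le1/2$. For $\bar f=E_\Pi[f\mid W,X]$ we get $\|f-\bar f\|_2^2\le2\mathcal E(f)$, and hence $\mathcal E(\bar f)\le14\mathcal E(f)$. So we may assume that $f$ does not involve $B$. Whenever a move requires $B$, we draw it from its conditional law, conditioned on $|A_+|\lesssim1$.

We track $L=L_0$, whose density on the cone is
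$$w(L)\propto|\det L|^{-\nu-n}\exp\bigl(-\tfrac12\operatorname{tr}\Phi(LL')^{-1}\bigr),$$
and we measure margins in operator norm. Three estimates hold at moderate states after Step 1.

1. Changing $L$ by $\eta\ll1$ changes $(W,X)$ and $\log w$ by $\lesssim\eta$, because $\|L^{-1}\|\lesssim1$.

2. Changing $(W,X)$ by $\eta\ll\epsilon$ changes $L$ by $\lesssim\eta/\epsilon^2$. Indeed, $dH=H\Gamma$ with $\Gamma$ lower triangular and $\Gamma+\Gamma'=-H'\,d(WW')\,H$. Since $H'W$ has orthonormal rows, $|\Gamma|\lesssim|dW|/\epsilon$.

3. If the margin is $\gtrsim1$, then $v\gtrsim\epsilon^{n-1}$. To see this, let $\sigma_1\ge\dots\ge\sigma_n\gtrsim1$ be the singular values of $L$. In the basis of its right singular vectors, take a skew matrix $\Gamma$ with $|\Gamma_{ij}|\ll1/\sigma_i$ for $i<j$. Then $\|Le^\Gamma-L\|\le\|L\Gamma\|\ll1$. These rotations have measure $\gtrsim\prod_i\sigma_i^{-(n-i)}\gtrsim|\det L|^{-(n-1)}$.

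By the first two estimates, Step 2 can be run up to $\tau_0\gtrsim1$ in $\lesssim\epsilon^{-2}$ local moves, at cost $\epsilon^{-4}$.

We replace Step 3 by an explicit path. Let $L^\circ$ be independent of everything else and uniform on a fixed ball of matrices with margin at least two. Let $s_0$ be a large power of $\Lambda$. Follow in turn
$$sL\quad(1\le s\le s_0),\qquad(s_0L+\tau L^\circ)^{+\tau}\quad(0\le\tau\le1),\qquad(sL+L^\circ)^{+1}\quad(s_0\ge s\ge\epsilon^2).$$
These matrices are moderate and have margin $\gtrsim1$. The path ends in a fixed compact set of admissible matrices.

*The density along the path is $\lesssim w$.* On the first leg, this follows from $w(sL)\ge s^{-n(\nu+n)}w(L)$. The map $M\mapsto M^{+\kappa}$ is the gradient of $|M|^2/2$ plus $\kappa$ times the nuclear norm. By convexity it does not decrease distances, so it does not increase densities. On the second leg, the singular values are at least one and change by bounded factors, so the claim follows.

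On the third leg, $w(M^{+1})\gtrsim\prod_i(1+\sigma_i(M))^{-\nu-n}$. The density of $sL+L^\circ$ at $M$ is
$$\lesssim\int|\det L|^{-\nu-n}\,1\{\|sL-M\|\le C,\ \|L^{-1}\|\lesssim1\}\,dL .$$
Rotate so that $M$ is diagonal, with exactly its first $j$ singular values above $2C$. Partition $L$ accordingly. Then $|\det L_{11}|\gtrsim s^{-j}\prod_{i\le j}\sigma_i(M)$.

The Schur complement $Y=L_{22}-L_{21}L_{11}^{-1}L_{12}$ satisfies $\|Y^{-1}\|\lesssim1$. Substituting $Y^{-1}$ as the variable shows that the integral of $|\det Y|^{-\nu-n}$ over $L_{22}$ is $\lesssim1$, since $\nu\ge n$. The other three blocks range over a set of volume $\lesssim s^{-j(2n-j)}$. The density is therefore
$$\lesssim s^{j(\nu-n+j)}\prod_{i\le j}\sigma_i(M)^{-\nu-n}\lesssim w(M^{+1}).$$

*The path needs $\lesssim\epsilon^{-2}$ steps.* The map $M\mapsto(MM')^{1/2}$ is $\sqrt2$-Lipschitz in Frobenius norm (Araki and Yamagami, 1981). So $\Sigma^{-1/2}$ has speed $\lesssim1$ on the first two legs. On the third leg, write
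$$\tilde sL+L^\circ=(\tilde s/s)(sL+L^\circ)+(1-\tilde s/s)L^\circ .$$
Rescaling $M$ by $\tilde s/s$ changes each $(1+\sigma_i(M))^{-1}$ by at most $|\log(\tilde s/s)|$. So $\Sigma^{-1/2}$ has speed $\lesssim1$ in $\log s$.

At the start of the path, write $W=\Sigma^{-1/2}\bar V$, where $\bar V$ is uniform and independent of $L$. At $\lesssim\epsilon^{-2}$ points $H_iQ_i$ of the path, put $W_i=\Sigma_i^{-1/2}\bar V$ and $X_i=Q_iR$, with $|W_{i+1}-W_i|\le\rho\ll\epsilon^2$. For $h$ uniform on the $\rho$-ball, move
$$(W_i,X_i)\to(W_i+h,X_i)\to(W_i+h,X_{i+1})\to(W_{i+1},X_{i+1}).$$
Each of these states has distribution $\lesssim\Pi$. The outer moves are local. The middle move is a jump, of cost $\epsilon^{-(n-1)}$ by the third estimate. The total cost is $\epsilon^{-4}\epsilon^{-(n-1)}$, which proves (A.3) with $c=n+3$.

Finally, suppose that the restrictions involve $k$ shocks and leave $k$ variables unused. Let $\mathcal N$ be the image under $H^{-1}$ of the span of the unused coordinate vectors. Fix an admissible $n\times k$ matrix $M$ of responses to those shocks. Let $Y$ be the projection of $\eta H^{-1}M$ on $\mathcal N^\perp$, with $\eta\gtrsim1$ such that $\|Y\|\le1$.

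Add to $Y$ a matrix with columns in $\mathcal N$ and Gram matrix $I-Y'Y$. The result has orthonormal columns, and its product with $H$ agrees with $\eta M$ in every restricted row. Thus every moderate state has $v\gtrsim\epsilon^{n-1}$, and the term $x^{1+b}$ drops out of (A.3). ∎

## IV Proof of Theorem 4

Call an event *negligible* if its probability is smaller than every power of $\epsilon$. The symbol $\asymp$ hides constants only, and tildes mark proposals.

**Lemma 4.** *Let $Y$ be $X$ or $(W,X)$. Let $\mathcal D$ be a set of values of $Y$ depending on $\epsilon$, and let $\mathcal D^+$ be its $\delta$-neighborhood. Suppose that $\Pi(Y\in\mathcal D)\gtrsim\epsilon^a$ and $\Pi(Y\in\mathcal D^+)\to0$. Suppose also that each update, started from $\Pi$, moves $Y$ by a distance $\Delta$ such that, apart from a negligible event,*
$$E[\min(1,\Delta/\delta)\mid Y]\lesssim\epsilon^r\quad\text{on }\mathcal D^+ .$$
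*Then $\alpha(t)\gtrsim t^{-a/r}$.*

*Proof.* Let $f=\exp(-\Lambda^2\operatorname{dist}(Y,\mathcal D)/\delta)$, which is at most $e^{-\Lambda^2}$ outside $\mathcal D^+$. An update changes $f$ by at most $\Lambda^2\min(1,\Delta/\delta)$ times the larger of its two values. By reversibility, the expected absolute change is $\lesssim\epsilon^r\Pi(f)$. For $t\ll\epsilon^{-r}$, it follows that $E|f(Z^t)-f(Z^0)|\le\Pi(f)/2$. Therefore
$$\tfrac34\Pi(f)\le E\min\{f(Z^0),f(Z^t)\}\le\alpha(t)+\int_0^1\Pi(f>u)^2du\le\alpha(t)+o(\Pi(f)).$$
Since $\Pi(f)\gtrsim\epsilon^a$, the claim follows. ∎

Our sets $\mathcal D$ are bounded. The event $|\xi|>\Lambda$ is negligible, and outside it $\Delta\lesssim|\theta|$. Let $P_\theta$ bound the probability that angle $\theta$ gives a point of the slice, after negligible events are removed. By Lemma 1(i), the expectation in Lemma 4 is
$$\lesssim\int_{-\pi}^{\pi}\min\{1/|\theta|,1/\delta\}\min\{1,P_\theta\}\,d\theta.\tag{A.4}$$
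If $\delta\asymp\epsilon$, this is $\lesssim\epsilon$ provided that
$$P_\theta\lesssim\epsilon+\epsilon^2/|\theta|\ \text{ for }|\theta|\ll1,\qquad P_\theta\lesssim\epsilon/|\sin\theta|\ \text{ otherwise}.\tag{A.5}$$

### IV.1 Part (a)

**The set $\mathcal D$.** The argument does not use the order of the shocks. So let shock $n$ be unrestricted, and let shock 1 have three independent restrictions on impact. Its impact cone is polyhedral of rank at least three, so its faces of codimension two span $\mathbb R^n$. Choose $\ell_1^*$ in the relative interior of such a face, with nonzero first entry. Near $\ell_1^*$, the cone is given by two of the restrictions, $F_1\ell>0$ and $F_2\ell>0$.

After swapping these if necessary, choose $u$ with $u_1=1$ and $F_1u>0>F_2u$. Choose admissible impact responses $\ell_2^*,\dots,\ell_{n-1}^*$ such that $[\ell_1^*,\dots,\ell_{n-1}^*,u]$ is invertible. Let $\mathcal D$ consist of the $(W,X)$ with $L_0=[\ell_1,\dots,\ell_n]$ such that:

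- $\ell_1,\dots,\ell_{n-1}$, $\epsilon\ell_n$, $V$, and $R$ lie in small fixed balls around $\ell_1^*,\dots,\ell_{n-1}^*$, $u$, some $V^*$, and $I$;
- $0<F_1\ell_1<\epsilon$ and $0<F_2\ell_1<\epsilon$.

These $L_0$ fill a volume $\asymp\epsilon^{2-n}$, on which $w\asymp\epsilon^{\nu+n}$. So $\mu(\mathcal D)\asymp\epsilon^{\nu+2}$.

Because $\ell_1^*,\dots,\ell_{n-1}^*$ are independent, we can choose $B_1,\dots,B_p$ recursively to satisfy the restrictions at later horizons. They then hold throughout $\mathcal D$ for $B$ in a fixed ball, which has conditional probability $\gtrsim\epsilon^m$. Hence $\Pi(\mathcal D)\gtrsim\epsilon^{\nu+m+2}$, and the factor $\epsilon^m$ is absent for impact restrictions.

**Local coordinates.** As $\epsilon\to0$, the point with $L_0=[\ell_1^*,\dots,\ell_{n-1}^*,u/\epsilon]$, $V=V^*$, and $R=I$ tends to a point $(W^0,X^0)$. Indeed, the last column of $A_0$ tends to zero and the others are fixed. The only linear relation among the rows of the limit is $u$, so the last $n-1$ rows are independent. These rows and the sign of the determinant determine $Q$ continuously.

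Let $\zeta=1/H_{11}$. This is the distance from the first row $w_1'$ of $W$ to the span of the remaining rows $W_2$. The first column of $H$ is $\bar u/\zeta$, where $\bar u=(1,-w_1'W_2'(W_2W_2')^{-1})'$. The other columns $H_\perp$ consist of a zero row above the Cholesky factor of $(W_2W_2')^{-1}$. Thus $\bar u$ and $H_\perp$ are smooth near $W^0$, where $\bar u=u$.

Write the first column of $Q$ as $(q_{11},q_\perp')'$. Then
$$\ell_1=y\,\bar u+H_\perp q_\perp,\qquad y=q_{11}/\zeta .$$
The restrictions $F_1$ and $F_2$ say that $y_-<y<y_+$, where
$$y_-=-F_1H_\perp q_\perp/F_1\bar u,\qquad y_+=-F_2H_\perp q_\perp/F_2\bar u .$$
At $(W^0,X^0)$, both bounds equal the first entry of $\ell_1^*$. So they are smooth and bounded away from zero on a fixed ball $\mathcal N$ around that point. We take the balls defining $\mathcal D$ so small that $\mathcal D$ lies well inside $\mathcal N$.

On $\mathcal D$ we have $\zeta\asymp\epsilon$ and $y_+-y_-\le C\epsilon$. Both persist on $\mathcal D^+$ if $\delta$ is a small multiple of $\epsilon$. In particular, $\Pi(\mathcal D^+)\to0$. It remains to verify (A.5) for the $X$ and $W$ steps.

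**Small angles.** If $|\theta|\ll1$, the proposal stays in $\mathcal N$. Admissibility then forces $|\tilde y-y|\lesssim\epsilon+|\theta|$. In the $X$ step $\zeta$ is fixed, and in the $W$ step $q_{11}$ is fixed. So $\tilde q_{11}$ in the first case, and $\tilde\zeta$ in the second, must fall in a given interval of length $\lesssim\epsilon(\epsilon+|\theta|)$.

Each has density $\lesssim1/|\theta|$. For $\tilde q_{11}$, this is because $X\mapsto q_{11}$ has nonzero gradient at $X^0$, where $q_{11}=0$. For $\tilde\zeta$, it is because, given $\tilde W_2$, it is the length of an isotropic Gaussian vector with standard deviation $\asymp|\theta|$. This proves the first half of (A.5).

**Other angles, $X$ step.** For any value of $\tilde q_\perp$, the restrictions force $|\tilde y|\le C$, and hence $|\tilde q_{11}|\lesssim\epsilon$. If $|\sin\theta|\ll1$, then $\tilde X$ is near $-X$, and the gradient argument gives probability $\lesssim\epsilon/|\sin\theta|$. Otherwise, the law of $\tilde X$ is $\lesssim$ the uniform law on a centered ball. Under that law $\tilde Q$ is uniform, so the probability is $\lesssim\epsilon$.

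**Other angles, $W$ step.** Write $B=\Psi+\Omega^{1/2}GH'$ with $\Omega^{1/2}$ lower triangular, so that $G$ is standard normal under $\mu$. The last row $g'$ of $G$ does not affect the lag coefficients. Under $\Pi$, it is therefore still standard normal and independent of $(W,X)$.

The likelihood in this step is at most proportional to $\det(\tilde W\tilde W')^{m/2}\exp(-|GH'\tilde W|^2/2)$, with equality at admissible points. Apart from a negligible event, $|G|\le\Lambda$ and the level is at least $e^{-\Lambda^2}$ times the current likelihood. Since $\det WW'\asymp\epsilon^2$, acceptance requires $|g'H'\tilde W|\lesssim1$.

Each entry of $g'H'\tilde W$ is Gaussian with standard deviation $\gtrsim|g_1\sin\theta|/\epsilon$. So the probability is $\lesssim\min\{1,\epsilon/|g_1\sin\theta|\}$. Averaging over $g_1$ gives the second half of (A.5). Lemma 4, with $r=1$, completes the proof. ∎

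### IV.2 Part (b)

Let $L_0$ have positive $(1,1)$ entry. Divide it by that entry and write the result as $I+E$. Require the eight free entries of $E$ to be positive, smaller than a small constant $\eta$, and within a factor of two of one another. Clearing the denominator shows that these are impact restrictions.

Put $d=E_{12}$. Up to terms of order $d^2$, $Q-I$ is the skew matrix that agrees with $E$ above the diagonal. Hence every admissible state satisfies
$$\|Q-I\|\le Cd,\qquad-q_{32}\asymp d,\qquad\Sigma_{12}/\Sigma_{11}\asymp d .$$

Take $Y=X$. Let $\mathcal D$ consist of the products $QR$ in which $Q$ comes from an admissible $L_0$ with $\epsilon<d<2\epsilon$, $R$ is within $\eta$ of $\operatorname{diag}(0,1,1)$, and $\epsilon<R_{11}<2\epsilon$. Since $R_{11}^2\sim\chi_3^2$, we have $\Pi(\mathcal D)\gtrsim\epsilon^8\epsilon^3$. Let $\delta$ be a small multiple of $\epsilon$. The first column of $X$ is $O(\epsilon)$ on $\mathcal D^+$, so $\Pi(\mathcal D^+)\to0$.

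At an admissible state with $X\in\mathcal D^+$, the matrix $R=Q'X$ is within $C\eta$ of $\operatorname{diag}(0,1,1)$. So $X_{32}=q_{31}R_{12}+q_{32}R_{22}\asymp-d$. Comparing with the nearest point of $\mathcal D$ gives $d\asymp\epsilon$.

The $X$ step holds $\Sigma$ fixed, so an admissible proposal also has $\tilde d\asymp\epsilon$. Its first column has length $\lesssim\epsilon+|\sin\theta|$, and therefore $|\tilde X_{21}|\lesssim\epsilon(\epsilon+|\sin\theta|)$. This has probability $\lesssim\epsilon+\epsilon^2/|\sin\theta|$. Thus (A.5) holds, and Lemma 4 applies with $a=11$ and $r=1$. ∎

### IV.3 Part (c)

Let $k=4r+1=n-3$. For $j\le k$, require the first three impact responses to shock $j$ to have signs $(+,s_j,s_j')$. Use each of the four patterns $r$ times among the first $4r$ shocks, and take $s_1=s_1'=+1$.

Choose an orthogonal $Q^*$ whose first $k$ columns have zeros in rows 1 and 2. In row 3, let them have small nonzero entries with signs $s_j'$, except that $q_{31}^*<0$. Put $\tau=\epsilon^{r+1}$, and let $\eta$ be a small constant. Take $Y=X$, and let $\mathcal D$ consist of the products $QR$ such that:

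- $Q$ is within $\eta$ of $Q^*$, and $\tau<q_{1j}<2\tau$ for $j\le k$;
- $2\epsilon<q_{21}<3\epsilon$, and $\eta\epsilon<s_jq_{2j}<2\eta\epsilon$ for $2\le j\le k$;
- the leading block of $R$ of order $k-1$ is within $\eta\tau$ of $\tau I$, the entries $R_{jk}$ with $j\le k$ are within $\eta$ of one, and the other entries are within $\eta$ of those of $I$.

These $X$ have probability $\gtrsim\epsilon^{O(1)}$ under $\mu$. They are all admissible when $H_{22},H_{32}\in(1/\epsilon,2/\epsilon)$, the other diagonal entries of $H$ lie in $(1,2)$, and its remaining entries lie in $(0,1)$. Such $H$ have bounded inverses and determinant $\asymp1/\epsilon$, so they have probability $\gtrsim\epsilon^{\nu+O(1)}$. Hence $\Pi(\mathcal D)\gtrsim\epsilon^{\nu+O(1)}$.

Let $\delta$ be a small multiple of $\tau\epsilon$, so that $\Pi(\mathcal D^+)\to0$. Since $\|R^{-1}\|\le C/\tau$, every $X\in\mathcal D^+$ has $|q_{11}|,|q_{21}|\le C\epsilon$, while $q_{31}$ stays negative and bounded away from zero.

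The restriction $H_{31}q_{11}+H_{32}q_{21}+H_{33}q_{31}>0$ then forces $H_{33}\le C\epsilon(|H_{31}|+|H_{32}|)$. So the normalized first three rows $h_i'$ of $H$ satisfy $|\sum_i\beta_ih_i|\le C\epsilon$ for some unit vector $\beta$. For the $r$ shocks among the first $4r$ whose pattern agrees with the signs of $\beta$ or $-\beta$, the three terms $\beta_ih_i'\tilde q_j$ of an admissible proposal have a common sign. Choosing $i$ with $|\beta_i|$ largest gives $|h_i'\tilde q_j|\lesssim\epsilon$ for these $r$ columns.

If $|\sin\theta|\gtrsim\tau$, the law of the first $k-1$ columns of $\tilde X$ is $\lesssim$ the uniform law on a centered ball. Under that law, the corresponding columns of $\tilde Q$ are uniform. Hence $P_\theta\lesssim\epsilon^r$.

If $|\theta|\ll\tau$, then $\tilde R_{jk}\ge1/2$ for $j\le k$, and $\tilde R_{11}\lesssim\tau$. At an admissible proposal, every term of $\tilde X_{1k}=\sum_{j\le k}\tilde q_{1j}\tilde R_{jk}$ is positive, and the sum is $\lesssim\tau$. Therefore $0<\tilde X_{11}=\tilde q_{11}\tilde R_{11}\lesssim\tau^2$, and $P_\theta\lesssim\tau^2/|\theta|$.

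The remaining angles are near $\pm\pi$ and have measure $\lesssim\tau$. So (A.4) is $\lesssim\epsilon^r+\tau^2/\delta+\tau\lesssim\epsilon^r$, and Lemma 4 completes the proof. ∎
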